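\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{microtype}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\del}{\partial}
\newcommand{\ssm}{\smallsetminus}

\begin{document}
\title[Arcs Intersecting at Most Twice: A Short Proof]{Arcs on Punctured Disks Intersecting at Most Twice: A Short Proof of Bar-Natan's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Bar-Natan showed that a disk with $n$ punctures carries at most $\binom{n+1}{3}$ non-homotopic essential simple arcs that have their endpoints on the boundary and pairwise intersect at most twice. We give a short proof by a dimension count, in which each pair and each triple of punctures contributes at most one dimension.

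\tableofcontents

\section{Introduction}
On a surface of finite type, a family of non-homotopic simple closed curves pairwise intersecting at most $k$ times has bounded size \cite{JMM}. For arcs on a punctured surface, Przytycki \cite{Przytycki} proved that the largest such families have size of order $|\chi|^{k+1}$, and he found the exact value for $k=1$. For $k=2$, exact values are known on punctured spheres. Smith and Przytycki \cite{Smith} treated arcs with arbitrary endpoints, Bar-Natan \cite{BN} arcs with both ends at one given puncture, and Douba \cite{Douba} arcs joining two given punctures. This paper is about Bar-Natan's result, in which the given puncture is drawn as the boundary of a disk.

\begin{Definition}
Let $P$ be a set of $n$ interior points, the \emph{punctures}, of a closed disk $D$. We denote $D\ssm P$ by $D_P$ or $D_n$. An \emph{arc} is an unoriented embedded segment in $D_P$ that meets $\del D$ exactly in its endpoints. During a homotopy, the endpoints may slide along $\del D$. An arc is \emph{essential} if it cannot be homotoped to a point. Two arcs are in \emph{minimal position} if their number of common points cannot be lowered by homotopies.
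\end{Definition}

\begin{Definition}
A family of essential arcs is \emph{good} if any two of its members are non-homotopic, are in minimal position, and intersect at most twice.
\end{Definition}

\begin{Theorem}[Bar-Natan \cite{BN}]\label{Main}
Every good family on $D_n$ has at most $\binom{n+1}{3}$ arcs, and this bound is attained.
\end{Theorem}

The only earlier proof we know of is the original one. It uses a theorem on corners of planar square complexes to find a puncture that is cut off by an isolated arc. It then forgets this puncture, and bounds the number of arcs lost using Przytycki's theorem for $k=1$. Our proof needs neither of these theorems, nor an isolated arc. It forgets punctures in all possible ways at once, and obtains the bound in the form $\binom n2+\binom n3$. The only facts we quote are the textbook ones in Lemma~\ref{Standard}.

The dimension count is adapted from Frankl and Pach's proof of the Sauer--Shelah lemma \cite{FP}. That lemma is a standard tool for counting the subsets of a point set enclosed by curves with few intersections (see \cite{BHP,BPR}). Such counts do not give Theorem~\ref{Main}, because several arcs of a good family can cut off the same subset, and most of our work concerns these arcs. Forgetting punctures is the method of \cite{Przytycki} and \cite{BN}. From \cite{BN} we also take the extremal example and two observations on pairs of arcs, all of which are proved and credited below.

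\section{Proof Plan}\label{Plan}
An arc cuts $D$ into two open \emph{sides}, and so divides $P$ into two sets. We call this unordered pair of sets its \emph{partition}, written $A\,|\,B$. For $S\subseteq P$, we write $\alpha\sim_S\beta$ if $\alpha$ and $\beta$ are homotopic in $D_S$. To \emph{forget} a puncture $p$ is to pass to $D_{P\ssm\{p\}}$.

\begin{Definition}
Two distinct arcs of a good family are \emph{twins} if they have the same partition. They are \emph{$p$-partners} if, after forgetting $p$, they are essential and homotopic.
\end{Definition}

The upper bound rests on two propositions.

\begin{Proposition}\label{Small}
A good family on $D_2$ has at most one arc. A good family on $D_3$ has at most one pair of twins.
\end{Proposition}

\begin{Proposition}\label{Large}
Let $\mc B$ be a nonempty good family on $D_n$, where $n\ge4$. Then there are an arc $\alpha\in\mc B$ and a puncture $p$ such that $\alpha$ stays essential after forgetting $p$ and has no $p$-partner in $\mc B$.
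\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{Main} from the propositions]
A good family of size $\binom{n+1}{3}$ is given in Section~\ref{Examples}. For the upper bound, let $\mc A$ be a good family on $D_P$. For $S\subseteq P$, the essential homotopy classes in $D_S$ represented by arcs of $\mc A$ form a good family $\mc A_S$ (see Lemma~\ref{Standard}). Let $V_S$ be the real vector space with basis $\mc A_S$. For $T\subseteq S$, define a linear map $v\mapsto v|_T$ from $V_S$ to $V_T$ by sending an arc to its class in $D_T$ if that class is essential, and to $0$ otherwise. These maps are compatible with composition. Put
\[
K_S=\{v\in V_S : v|_T=0 \text{ for all } T\subsetneq S\}.
\]
Choose linear projections $\pi_S\colon V_S\to K_S$, and consider
\[
\Phi\colon V_P\to\bigoplus_{S\subseteq P}K_S,\qquad
\Phi(v)=\bigl(\pi_S(v|_S)\bigr)_{S\subseteq P}.
\]
Given $v\neq0$, take an inclusion-minimal $S$ with $v|_S\ne0$. Then $v|_S\in K_S$, so $\pi_S(v|_S)\neq0$. Thus $\Phi$ is injective, and
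\begin{equation}\label{Count}
|\mc A|=\dim V_P\le\sum_{S\subseteq P}\dim K_S.
\end{equation}
We bound each term according to the size of $S$.
\begin{itemize}
\item If $|S|\le1$, there are no essential arcs, so $K_S=0$.
\item If $|S|=2$, then $\dim K_S\le\dim V_S\le1$ by Proposition~\ref{Small}.
\item Let $S=\{p,q,r\}$ and $v\in K_S$. Let $c_p$ be the sum of the coefficients in $v$ of the arcs with partition $\{p\}\,|\,\{q,r\}$, and define $c_q,c_r$ likewise. Forgetting $r$ gives $c_p+c_q=0$. Similarly $c_q+c_r=c_r+c_p=0$, so $c_p=c_q=c_r=0$. Hence $v=0$ unless $\mc A_S$ contains twins $\alpha,\beta$, and in that case $v$ is a multiple of $\alpha-\beta$ by Proposition~\ref{Small}. So $\dim K_S\le1$.
\item Let $|S|\ge4$ and $0\ne v\in V_S$. Apply Proposition~\ref{Large} to the arcs with nonzero coefficient in $v$, obtaining $\alpha$ and $p$. The coefficient of $\alpha$ survives unchanged in $v|_{S\ssm\{p\}}$, so $v\notin K_S$. Thus $K_S=0$.
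\end{itemize}
Therefore $|\mc A|\le\binom n2+\binom n3=\binom{n+1}{3}$.
\end{proof}

\section{Helpful Lemmas}
The \emph{regions} of two transverse arcs $\alpha,\beta$ are the components of $D\ssm(\alpha\cup\beta)$. A region is \emph{empty} if it contains no puncture. A \emph{bigon} is a region bounded by one segment of each arc, and a \emph{half-bigon} is a region bounded by one segment of each arc and one segment of $\del D$.

\begin{Lemma}[{see \cite[\S1.2]{FM}}]\label{Standard}\leavevmode
\begin{enumerate}
\item Homotopic arcs have the same partition. An arc is essential exactly when both of its sides contain punctures.
\item \emph{(Bigon criterion.)} Two transverse arcs are in minimal position exactly when they have no empty bigon or half-bigon.
\item Any set of homotopy classes of essential arcs has representatives that are pairwise transverse and in minimal position, for instance hyperbolic geodesics orthogonal to $\del D$.
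\end{enumerate}
\end{Lemma}

By (3), we may regard a good family as a set of essential homotopy classes, any two of which have representatives intersecting at most twice. We always draw it as in (3). Every good family is contained in one that is \emph{maximal} under inclusion.

Two arcs of a good family form one of three pictures. If they are disjoint, their regions are a \emph{strip} between them and one side of each arc. If they cross once, their regions are four half-bigons. If they cross twice, their regions are a bigon, two half-bigons, and two \emph{quadrilaterals}, as on the left of Figure~\ref{Picture}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[rounded corners=8pt] (-3,-1.4) rectangle (3,1.4);
\draw[thick,red] plot[domain=-3:3,samples=80] (\x,{-0.7*cos(70*\x)});
\draw[thick,blue] plot[domain=-3:3,samples=80] (\x,{0.7*cos(70*\x)});
\node at (-2.4,0) {$X$};
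\node at (0,0) {$Y$};
\node at (2.4,0) {$Z$};
\node[red] at (-2.4,0.98) {$\alpha$};
\node[blue] at (-2.4,-1.03) {$\beta$};
\begin{scope}[xshift=7cm]
\draw[rounded corners=8pt] (-3,-1.4) rectangle (3,1.4);
\draw[thick] (3,0.6) .. controls (2.3,0.8) and (1.5,0.5) .. (1.5,0)
  .. controls (1.5,-0.5) and (2.3,-0.8) .. (3,-0.6);
\draw[thick] (-3,0.6) .. controls (-2,0.9) and (-1.7,0.15) .. (-1.29,0.15)
  .. controls (-0.9,0.15) and (-0.7,0.7) .. (0,0.7)
  .. controls (0.6,0.7) and (1.08,0.4) .. (1.08,0)
  .. controls (1.08,-0.4) and (0.6,-0.7) .. (0,-0.7)
  .. controls (-0.7,-0.7) and (-0.9,-0.15) .. (-1.29,-0.15)
  .. controls (-1.7,-0.15) and (-2,-0.9) .. (-3,-0.6);
\node at (-2.4,0) {$X$};
\node at (0,0) {$Y$};
\node at (2.4,0) {$Z$};
\node at (2.4,0.98) {$\gamma_Z$};
\end{scope}
\end{tikzpicture}
\caption{Twins of type $(X,Y,Z)$, and the two parallel arcs obtained by resolving their crossings.}
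\label{Picture}
\end{figure}

Part (2) of the next lemma is \cite[Lemma 6.2]{BN}.

\begin{Lemma}\label{Pairs}\leavevmode
\begin{enumerate}
\item Twins cross twice, and their quadrilaterals are empty.
\item Two $p$-partners are either disjoint, with $p$ the only puncture in their strip, or twins, with $p$ the only puncture in one of their half-bigons.
\end{enumerate}
\end{Lemma}
\begin{proof}
In both parts we can choose a side of each arc so that the symmetric difference $\Delta$ of these sides contains at most one puncture: none in (1), and none except possibly $p$ in (2). Of two regions adjacent along an arc, exactly one lies in $\Delta$. Since sides, bigons and half-bigons all contain punctures, the three pictures leave two possibilities. Either the arcs are disjoint and $\Delta$ is their strip, or they cross twice and $\Delta$ consists of the quadrilaterals.

In the first case the strip is not empty, since the arcs are not homotopic. This proves (1), as well as (2) for disjoint arcs. If $p$-partners cross twice, then they are no longer in minimal position after forgetting $p$, so $p$ is alone in the bigon or in a half-bigon. Then the quadrilaterals are empty, and the arcs are twins. If $p$ were alone in the bigon, forgetting it would make them inessential.
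\end{proof}

\begin{Definition}
Twins have \emph{type} $(X,Y,Z)$ if $Y$ is the set of punctures in their bigon and $X,Z$ are the sets of punctures in their half-bigons. These three sets are nonempty, and the partition of the twins is $Y\,|\,X\cup Z$. We denote by $\gamma_X$ and $\gamma_Z$ the arcs that run just inside the two half-bigons, cutting off $X$ and $Z$ respectively.
\end{Definition}

\begin{Lemma}\label{Restrict}
Let $\alpha,\beta$ be twins of type $(X,Y,Z)$, and let $S\subseteq P$. Then $\alpha\not\sim_S\beta$ if and only if $S$ meets each of $X$, $Y$ and $Z$.
\end{Lemma}
\begin{proof}
If $S$ meets all three sets, then $\alpha,\beta$ cross and are in minimal position in $D_S$, so $\alpha\not\sim_S\beta$. Conversely, suppose that $\alpha\not\sim_S\beta$. The arcs have the same partition of $S$, and inessential arcs are all homotopic, so they represent twins in $D_S$. By Lemma~\ref{Pairs}(1), their two crossings are then minimal in $D_S$. By the bigon criterion, $S$ meets all three sets.
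\end{proof}

Taking $|S|=3$, we get a way to locate the bigon.

\begin{Corollary}\label{Triple}
Let $\alpha,\beta$ be arcs of a good family with the same partition, which separates $y$ from $x$ and $z$. If $\alpha\not\sim_{\{x,y,z\}}\beta$, then $\alpha,\beta$ are twins with $y$ in their bigon and $x,z$ in different half-bigons.\qed
\end{Corollary}

The following lemma extends \cite[Lemma 6.4]{BN}, which gives $\gamma_Z\in\mc A$ when $|X|=1$.

\begin{Lemma}\label{Resolve}
If a maximal good family $\mc A$ contains twins $\alpha,\beta$ of type $(X,Y,Z)$, then it contains $\gamma_X$ and $\gamma_Z$.
\end{Lemma}
\begin{proof}
By symmetry, it is enough to treat $\gamma_Z$. This arc is essential and disjoint from $\alpha$ and $\beta$. Let $\delta$ be any other arc of $\mc A$, perturbed to avoid $\alpha\cap\beta$. Resolve one crossing of $\alpha\cup\beta$ so as to merge the regions containing $X$ and $Y$, and the other so as to merge the quadrilaterals (see Figure~\ref{Picture}). The result is two arcs bounding an empty strip, both homotopic to $\gamma_Z$. Together they meet $\delta$ at most four times, so one of them meets $\delta$ at most twice. By maximality, $\gamma_Z\in\mc A$.
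\end{proof}

\begin{Corollary}\label{Disjoint}
In a maximal good family, an arc $\alpha$ that has a $p$-partner also has a $p$-partner disjoint from it.
\end{Corollary}
\begin{proof}
By Lemma~\ref{Pairs}(2), we may assume that $\alpha$ and its partner are twins of type $(\{p\},Y,Z)$. The family contains $\gamma_Z$, which is disjoint from $\alpha$, and $p$ is the only puncture in the strip between them.
\end{proof}

\section{Examples}\label{Examples}
For the lower bound we use the family of cubics from \cite[\S4]{BN}. Let $D=[-1,n+1]\times[-M,M]$ with $M$ large, and puncture it at $(i-\frac12,0)$ for $1\le i\le n$. For each of the $\binom{n+1}{3}$ triples of integers $0\le a<b<c\le n$, take the graph of
\[
f_{abc}(t)=(t-a)(t-b)(t-c).
\]

\begin{Lemma}
These graphs represent $\binom{n+1}{3}$ distinct homotopy classes, which form a good family.
\end{Lemma}
\begin{proof}
Distinct monic cubics agree at no more than two points. The signs of $f_{abc}$ at the punctures, read from left to right, are
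\[
(-)^{a}\,(+)^{b-a}\,(-)^{c-b}\,(+)^{n-c}.
\]
The middle two blocks are nonempty, so the graph is essential and the sign sequence determines $(a,b,c)$. Two different graphs can therefore have the same partition only if their sequences are opposite. A sequence beginning with $+$ has at most three blocks, and one beginning with $-$ has at least three. So both have exactly three, and the cubics are $f_{0bc}$ and $f_{bcn}$ with $0<b<c<n$. These graphs cross at $t=b$ and $t=c$, and their bigon and half-bigons all contain punctures. By the bigon criterion, they are not homotopic.
\end{proof}

\section{Three Punctures and Proposition~\ref{Small}}
\begin{proof}[Proof of Proposition~\ref{Small}]
On $D_2$, all essential arcs have the same partition, while twins require at least three punctures. This proves the first statement.

On $D_3$, two arcs of a good family cannot cross once, as there are too few punctures for four half-bigons. If they cross twice, the bigon and half-bigons use up all the punctures, so the arcs are twins. Thus \emph{arcs with different partitions are disjoint}.

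We may assume that the family is maximal and contains twins $\alpha,\beta$, of type $(X,Y,Z)=(\{x\},\{y\},\{z\})$. An arc of the family with a different partition lies in a region of $\alpha,\beta$. Being essential, it lies in a half-bigon and cuts off the puncture there, so it is $\gamma_X$ or $\gamma_Z$. These two arcs are not twins of each other.

By Lemma~\ref{Resolve}, both $\gamma_X$ and $\gamma_Z$ belong to the family. An arc of the family with partition $\{y\}\,|\,\{x,z\}$ is disjoint from them, so it lies in their strip, whose only puncture is $y$. The strip meets $\del D$ in two segments. Since the arc does not separate $x$ from $z$, it starts on one of these segments, goes around $y$, and returns to the same segment. There is one such homotopy class for each segment, so $\alpha$ and $\beta$ are the only arcs with this partition.
\end{proof}

\section{Twins, Partners, and Proposition~\ref{Large}}
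\begin{proof}[Proof of Proposition~\ref{Large}]
Suppose to the contrary that:
\begin{itemize}
\item[($\ast$)] for every $p\in P$, each arc of $\mc B$ that stays essential after forgetting $p$ has a $p$-partner in $\mc B$.
\end{itemize}
Let $\mc A$ be a maximal good family containing $\mc B$. By Lemma~\ref{Pairs}(2), passing to a disjoint $p$-partner changes the partition by moving $p$ to the other set. We rule out twins in $\mc B$ in the first two steps, and reach a contradiction in the third.

\medskip\noindent
\textbf{Step 1.} \emph{Twins in $\mc B$ have just one puncture in each half-bigon.}

Let $\alpha,\beta\in\mc B$ be twins of type $(X,Y,Z)$, and suppose that $X$ contains distinct punctures $x,x'$. Pick $y\in Y$ and $z\in Z$, and put $T=\{x,x',z\}$. By ($\ast$) and Corollary~\ref{Disjoint}, $\alpha$ has a disjoint $x$-partner $\alpha'\in\mc A$, and $\beta$ has a disjoint $x$-partner $\beta'\in\mc A$. Both have the partition
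\[
Y\cup\{x\}\;\big|\;(X\ssm\{x\})\cup Z.
\]
In $D_{\{x',y,z\}}$ we have $\alpha'\sim\alpha\not\sim\beta\sim\beta'$, by Lemma~\ref{Restrict}. So by Corollary~\ref{Triple}, $\alpha',\beta'$ are twins with $x',z$ in different half-bigons and with $y$, hence also $x$, in their bigon. By Lemma~\ref{Restrict}, they give a pair of twins in $\mc A_T$ with partition $\{x\}\,|\,\{x',z\}$. Exchanging the roles of $x$ and $x'$, we find a second pair of twins in $\mc A_T$, with partition $\{x'\}\,|\,\{x,z\}$. This contradicts Proposition~\ref{Small}.

\medskip\noindent
\textbf{Step 2.} \emph{There are no twins in $\mc B$.}

Suppose that $\alpha,\beta\in\mc B$ are twins. By Step 1, their type is $(\{x\},Y,\{z\})$. Since $n\ge4$, there are distinct $y,y'\in Y$. By ($\ast$), $\alpha$ and $\beta$ have $y$-partners $\alpha'$ and $\beta'$ in $\mc B$.

We claim that $\alpha'$ is disjoint from $\alpha$. If not, then by Lemma~\ref{Pairs}(2), $\alpha$ and $\alpha'$ are twins of type $(\{y\},\{x,z\},Y\ssm\{y\})$. Lemma~\ref{Restrict} gives
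\[
\alpha'\sim\alpha\not\sim\beta\ \text{ in } D_{\{x,y',z\}},
\qquad
\alpha'\not\sim\alpha\sim\beta\ \text{ in } D_{\{y,x,y'\}}.
\]
By Corollary~\ref{Triple}, $\alpha'$ and $\beta$ are twins whose bigon contains both $y'$ and $x$. This is impossible, since $\beta$ separates these punctures. In the same way, $\beta'$ is disjoint from $\beta$.

Thus $\alpha'$ and $\beta'$ both have the partition $Y\ssm\{y\}\,|\,\{x,y,z\}$. In $D_{\{x,y',z\}}$ we have $\alpha'\sim\alpha\not\sim\beta\sim\beta'$, so by Corollary~\ref{Triple} they are twins with $y'$ in their bigon. Their half-bigons then contain the three punctures $x,y,z$, contrary to Step 1.

\medskip\noindent
\textbf{Step 3.} \emph{The contradiction.}

By Step 2, a nonempty proper subset $A\subset P$ is the set of punctures in at most one side of an arc of $\mc B$. Call this side $H_A$ if it exists. Also, partners in $\mc B$ are disjoint, by Step 2 and Lemma~\ref{Pairs}(2). So if $A$ and $A\cup\{p\}$ are nonempty proper subsets and one of $H_A$, $H_{A\cup\{p\}}$ exists, then by ($\ast$) both exist, and $H_A\subseteq H_{A\cup\{p\}}$. Any two nonempty proper subsets are joined by a sequence of such additions and removals. Since $\mc B$ is nonempty, it follows that every $H_A$ exists, and that $A\subseteq B$ implies $H_A\subseteq H_B$.

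For each puncture $p$, choose a point $w_p\in H_{\{p\}}\cap\del D$. Then $w_p\in H_A$ when $p\in A$, and otherwise $w_p$ lies in the opposite side $H_{P\ssm A}$. In particular, the points $w_p$ are distinct. Take four of them, $w_p,w_q,w_r,w_s$, in cyclic order. The interval $H_{\{p,r\}}\cap\del D$ contains $w_p$ and $w_r$, but neither $w_q$ nor $w_s$, which is impossible.
\end{proof}

\section{Discussion and Corollaries}
The count in Section~\ref{Plan} gives slightly more than Theorem~\ref{Main}.

\begin{Corollary}
Let $\mc A$ be a good family on $D_n$.
\begin{enumerate}
\item If $t$ is the number of triples $T\subseteq P$ for which $\mc A_T$ contains twins, then $|\mc A|\le\binom n2+t$.
\item If $|\mc A|=\binom{n+1}{3}$, then $|\mc A_S|=\binom{|S|+1}{3}$ for every $S\subseteq P$.
\end{enumerate}
\end{Corollary}
\begin{proof}
A triple without twins contributes nothing to \eqref{Count}, which gives (1). In (2), $\Phi$ must be an isomorphism, with $\dim K_T=1$ for every pair and triple $T$. The components of $\Phi$ indexed by subsets of $S$ factor through $V_S$, so $\dim V_S\ge\binom{|S|}2+\binom{|S|}3$. Theorem~\ref{Main} gives the reverse inequality.
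\end{proof}

\subsection{Arcs Intersecting at Most Once}
If the arcs of $\mc A$ pairwise intersect at most once, then no $\mc A_S$ contains twins, so $|\mc A|\le\binom n2$. This is the upper bound of \cite[Theorem 1.7]{Przytycki} for arcs with both ends at the same puncture. In this case only Step 3 of the proof of Proposition~\ref{Large} is needed, and the argument is close to Bandelt and Dress's theorem that weakly compatible splits of a finite set have linearly independent split metrics \cite{BD}.

\subsection{Further Questions}
Douba \cite{Douba} proved that the bound $\binom{n+1}{3}$ also holds for arcs joining two given punctures of a sphere with $n+1$ punctures. His proof uses square complexes. Such arcs do not separate the sphere, so our argument does not apply to them as it stands.

\begin{Question}
Can Douba's theorem be proved by a similar dimension count?
\end{Question}

\end{document}
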